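\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Zon}{Zon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label={(\roman*)},noitemsep,topsep=2pt}

\begin{document}
\title{The Price of an Opinion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays an agent to learn about a state. She can verify neither his research nor his findings, and he may quit after learning. We compute what she must pay for any distribution over posteriors, allowing any lower semicontinuous information cost and any contractible signal. If the agent is risk neutral and can be penalized, the price is his outside option plus the marginal saving from diluting the experiment. This identifies exactly when the first best is attainable. We also give the exact price under limited liability and risk aversion, and use it to rank contractible signals. With a positive outside option the ranking is an inclusion of cones or zonotopes. With a zero outside option it is coNP-hard to decide.
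\end{abstract}
\noindent\textbf{\textit{Keywords:}} Moral hazard, Information acquisition, Scoring rules, Comparison of experiments\\
\textbf{\textit{JEL Classifications:}} D82; D83; D86

\section{Introduction}

An advisor can always do a little less than he was asked. He can skip the research now and then, and decline to give an opinion whenever he has skipped it. This paper shows that for a risk-neutral advisor who can be penalized, this one deviation determines the price of advice, whatever his learning technology.

We build on the model of \citet{wz}. An agent privately chooses a distribution over posteriors, then either reports or leaves for an outside option. They assume that the state is finite and contractible, and that the cost of information is posterior separable, smooth and strictly convex. They show that incentive compatibility pins down the relative transfers (their Theorem 4.3). From this they deduce that every distribution with interior support can be implemented at the first-best cost when the agent is risk neutral and has unlimited liability (their Proposition 5.2). We ask what replaces this conclusion when those assumptions are dropped.

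Our main result, Theorem \ref{main}, is a formula. The price of a distribution $F$ is
\[v_0+D(F),\]
where $v_0$ is the outside option and $D(F)$ is the rate at which the agent can cut his cost by learning nothing with small probability. The cost function need not be posterior separable, differentiable, convex, monotone or finite. The state space may be any compact metric space, and transfers may be restricted to depend on a noisy signal of the state. At this level of generality the formula holds for contracts under which the agent's gain from deviating is arbitrarily small. It is attained by an exactly incentive compatible contract when states and signals are finite, $F$ has interior support, and distributions with interior support have finite cost. We show by example that attainment can fail with infinitely many states, with boundary posteriors, or with infinite costs.

The formula yields both an extension and a converse of the first-best result. With a contractible state, the principal avoids paying rents for $F$ if and only if some posterior-separable cost lies below the true cost and touches it at $F$. Among convex monotone costs, the first best is attainable for all interior distributions exactly when the cost is linear in the probability of running the experiment.

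Next, we impose limited liability. Theorem \ref{dual} gives the exact price of every distribution, for every outside option and concave utility. For a risk-neutral agent with a smooth posterior-separable cost and a contractible state, we solve the problem with any number of states (Proposition \ref{ps}).

Finally, we ask when one contractible signal is always cheaper to use than another. \citet{xia1} answers this for two states and two signal realizations, when limited liability is the only constraint on pay. Theorem \ref{order} gives a complete answer for all finite signals whenever $v_0>0$. Theorem \ref{hard} shows that at $v_0=0$ the question is coNP-hard.

After reviewing related work, we set up the model in Sections \ref{model} and \ref{problem} and collect two tools in Section \ref{prelim}. Sections \ref{nol} and \ref{ll} treat unlimited and limited liability. Section \ref{discussion} discusses the limits of the results. Proofs are in Appendix \ref{proofs}.

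\subsection{Related Literature}

Besides \citet{wz}, two papers are close to ours. \citet{stv} find the cheapest contract in closed form for a posterior-separable cost, a contractible state and limited liability, with no binding outside option. \citet{xia1} allows a noisy contractible signal and smooth Blackwell-monotone costs. He characterizes implementability by a column-space condition, and minimizes payments to a risk-neutral agent with limited liability. We dispense with smoothness and monotonicity, and we price the agent's option to quit.

\citet{mas} obtain the first best with only an \emph{ex ante} participation constraint, using their ignorance equivalent. \citet{bs} study many agents with uniformly posterior-separable costs. \citet{cr} describe Pareto-optimal contracts by first-order conditions, and \citet{pw} solve the problem for an agent who either buys one given signal or learns nothing.

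Several of our tools are borrowed. The dual representation in Lemma \ref{rep} adapts that of \citet{ddmo}. \citet{lr} view the payoffs that rationalize a choice rule as subgradients of its cost, and show that rationalizable rules are dense. They do not consider the principal's expense. Dilution linearity is an axiom in \citet{pst}, and \citet{bz} show that it follows from sequential learning-proofness. Theorem \ref{dual} carries the duality of finite moral hazard problems \citep{gh,hk} over to arbitrary learning technologies. The cone and zonotope orders come from work on productive effort by \citet{xia2} and, for the zonotope, \citet{chen}. The sufficiency halves of Theorem \ref{order} are theirs and \citeauthor{xia1}'s (\citeyear{xia1}). Our contribution there is necessity when the task is to learn.

\section{The Model}\label{model}

The state $\theta\in\Theta$ has a full-support prior $\mu$. The agent (he) chooses a distribution over posteriors $G$ from $\mathcal F(\mu)$, the set of those with mean $\mu$. He pays $C(G)$, where
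\[C\colon\mathcal F(\mu)\to[0,\infty]\ \text{ is weak-$*$ lower semicontinuous and }\ C(\delta_\mu)=0 .\]
We assume nothing else about $C$. Infinite values encode restrictions on learning. We call $G$ \emph{interior} if its support lies in the interior of $\Delta(\Theta)$.

The principal (she) can contract on the agent's report and on a signal $y\in Y$. The signal has distribution $E(\cdot|\theta)$ and is independent of his findings given $\theta$. At posterior $x$, the distribution of $y$ is $\pi(x)=xE$. Every realization has positive prior probability. The state is \emph{contractible} if $Y=\Theta$ and $E$ is the identity.

The sets $\Theta$ and $Y$ are finite, with one exception. Lemma \ref{rep} and Theorem \ref{main}(i) hold, with the same proofs, when they are compact metric spaces and $\theta\mapsto E(\cdot|\theta)$ is continuous. In that case read $\R^Y$ as the continuous functions on $Y$ and dot products as integrals, and drop the requirement that realizations have positive probability.

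As usual, we label reports by posteriors. A \emph{contract} is a bounded Borel map $t\colon\Delta(\Theta)\to\R^Y$, where $t(m,y)$ is the transfer, in utils, after report $m$ and signal $y$. The agent's utility of money $v$ is continuous, concave and strictly increasing, with $v(0)=0$. We write $\psi=v^{-1}$. He is \emph{risk neutral} if $v$ is the identity. \emph{Limited liability} requires transfers to lie in $I=v(\R_+)$. The timing is:
\begin{enumerate}
\item the principal offers $t$;
\item the agent chooses $G$ and privately sees the posterior;
\item he reports, or exits and receives $v_0\ge0$;
\item the signal is drawn and the transfer is paid.
\end{enumerate}
Rejecting the contract is the same as choosing $\delta_\mu$ and exiting. As in the main model of \citet{wz}, the principal does not want him to exit.

\section{The Principal's Problem}\label{problem}

Fix a target $F\in\mathcal F(\mu)$ with $C(F)<\infty$. Let $P$ be the joint law of report and signal when the agent acquires $F$ and is honest.

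\subsection{The First-Best Benchmark}
If learning were contractible, $F$ would cost the principal $\psi(v_0+C(F))$. We say that $F$ is implemented \emph{efficiently} if she pays this amount.

\subsection{The Contracting Problem}
For a bounded Borel function $\varphi$ of the posterior, let
\[U(\varphi)=\sup_{G\in\mathcal F(\mu)}\Big\{\int\varphi\,dG-C(G)\Big\}.\]
Under contract $t$, posterior $x$ is worth $\varphi_t(x)=\max\{v_0,\ \sup_m t(m)\cdot\pi(x)\}$ to the agent. His largest gain from deviating, which we call his \emph{regret}, is
\[R(t)=U(\varphi_t)-\Big[\int t\,dP-C(F)\Big]\ \ge 0 .\]
The contract \emph{implements} $F$ if $R(t)=0$. This covers learning, honesty and participation at both dates. The principal minimizes $\int\psi(t)\,dP$.

\subsection{An Example}\label{example}
Write $F^\varepsilon=(1-\varepsilon)F+\varepsilon\delta_\mu$ for the \emph{dilution} of $F$. Let the agent be risk neutral, and let $C(G)$ be the square of the mutual information of $G$. Suppose a contract implements $F$ and pays $T$ in expectation. The agent could acquire $F^\varepsilon$ and exit whenever he learns nothing. He would give up $\varepsilon(T-v_0)$ and save $(2\varepsilon-\varepsilon^2)C(F)$. Hence $T\ge v_0+2C(F)$. His rent is at least his entire cost of learning, however harshly he can be punished. Theorem \ref{main} shows that no other deviation raises this bound.

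\section{Preliminary Results}\label{prelim}

A \emph{menu} is a nonempty finite set $A\subset\R^Y$. Let $\A$ be the set of functions $\varphi_A(x)=\max_{\tau\in A}\tau\cdot\pi(x)$. It is a convex cone. Write $G'\succeq G$ if $\int\varphi\,dG'\ge\int\varphi\,dG$ for all $\varphi\in\A$. This is the Blackwell order for information about $y$. Define the \emph{effective cost}
\[\hC(G)=\inf\Big\{\int C\,d\Lambda\ :\ \Lambda\in\Delta(\mathcal F(\mu)),\ \int G'\,d\Lambda(G')\succeq G\Big\}.\]
It is the cheapest way, randomization included, to learn at least as much about $y$ as $G$ reveals. Clearly $0\le\hC\le C$. If the state is contractible and $C$ is convex and Blackwell monotone, Jensen's inequality gives $\hC=C$.

\begin{lemma}\label{rep}
For every $G$, $\hC(G)=\sup_{\varphi\in\A}\{\int\varphi\,dG-U(\varphi)\}$. In particular, $\hC$ is convex. Moreover, $U(\varphi)\ge\int\varphi\,dG-\hC(G)$ for every bounded $\varphi$ that is a pointwise supremum of members of $\A$.
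\end{lemma}

The \emph{marginal cost of dilution} is
\begin{equation}\label{D}
D(F)=\sup_{0<\varepsilon\le1}\frac{C(F)-\hC(F^\varepsilon)}{\varepsilon}\ \in\ [C(F),\infty].
\end{equation}
By convexity, $\hC(F^\varepsilon)\le(1-\varepsilon)\hC(F)$. Thus $D(F)=\infty$ if $\hC(F)<C(F)$. Otherwise the supremum is the limit as $\varepsilon\downarrow0$.

Our second tool concerns \emph{smooth posterior-separable} costs. These have the form $C(G)=\int c\,dG$, where $c$ is continuous, convex, differentiable on the interior and zero at $\mu$. Extend $c$ to $\R^\Theta_+$ by homogeneity of degree one. Then $\nabla c(x)\cdot x'\le c(x')$, with equality at $x'=x$. The next lemma restates Theorem 4.3 of \citet{wz} and its noisy version in \citet{xia1}, which rest on \citet{cdl}.

\begin{lemma}\label{foc}
Let $C$ be smooth posterior separable and let $F$ be interior. If $t$ implements $F$, there is $h\in\R^\Theta$ such that $Et(x)=\nabla c(x)+h$ for $F$-almost every $x$, and
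\begin{equation}\label{IR}\tag{$IR$}
c(x)+h\cdot x\ge v_0\quad\text{for all }x\in\Delta(\Theta).
\end{equation}
In that case $\int t\,dP=C(F)+h\cdot\mu$, and $h\cdot\mu=v_0$ only if $h=v_0\one-\nabla c(\mu)$. Conversely, suppose \eqref{IR} holds, $Et(x)=\nabla c(x)+h$ on $\supp F$, and every other report is paid like some report in $\supp F$. Then $t$ implements $F$.
\end{lemma}

\section{Main Results I. No Limited Liability}\label{nol}

In this section the agent is risk neutral and transfers may be negative.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every cost $C$, signal $E$ and target $F$ with $C(F)<\infty$,
\[\lim_{\eta\downarrow0}\ \inf\Big\{\int t\,dP:\ R(t)\le\eta\Big\}=v_0+D(F).\]
This holds for compact metric $\Theta$ and $Y$.
\item Let $\Theta$ and $Y$ be finite, let $C$ be finite on interior distributions, and let $F$ be interior. Then $F$ is implementable if and only if $\hC(F)=C(F)$. In that case $D(F)$ is finite, a cheapest implementing contract exists, and it pays exactly $v_0+D(F)$ in expectation.
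\end{enumerate}
\end{theorem}

The lower bound is the argument of Section \ref{example}. For the upper bound, we find a menu under which the slightly diluted experiment is nearly optimal. We then subtract from every option the one that the agent would choose at the prior, and add $v_0$. This leaves his learning incentives unchanged. It also turns the outside option into one of the options in the menu, so every deviation involving exit is already accounted for. Near-optimality of $F^\varepsilon$ forces the premium for $F$ to be close to $D(F)$.

In part (ii), $F$ can be implemented exactly when it is the cheapest way to learn what it reveals about $y$. This criterion needs no derivatives. The optimal contract has the form $v_0+\tau$, where $\tau$ is bounded, does not depend on $v_0$, and scales with $C$. So if the cost is $\kappa C$, the conclusion also holds under limited liability once $v_0/\kappa$ is large enough.

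\begin{corollary}\label{fb}
Under the assumptions of Theorem \ref{main}(ii), the following are equivalent:
\begin{enumerate}[label={(\alph*)}]
\item $F$ can be implemented efficiently;
\item $\hC(F^\varepsilon)=(1-\varepsilon)C(F)$ for all $\varepsilon\in(0,1]$;
\item there is a continuous convex function $c$ of $\pi(x)$, equal to zero at $\mu$, such that $\int c\,dG\le C(G)$ for all $G$, with equality at $G=F$.
\end{enumerate}
In particular, let the state be contractible and let $C$ be convex and Blackwell monotone. Then every interior $F$ is implementable. All of them are efficiently implementable if and only if $C(F^\varepsilon)=(1-\varepsilon)C(F)$ for all interior $F$ and all $\varepsilon$.
\end{corollary}

Posterior-separable costs satisfy the last condition, which recovers Proposition 5.2 of \citet{wz}. So does a maximum of finitely many posterior-separable costs, which is typically neither posterior separable nor differentiable. So do the convex monotone costs that are sequential learning-proof in the sense of \citet{bz}. In contrast, if $C=(\int c\,dG)^p$ with $p>1$, the agent's rent is exactly $(p-1)C(F)$.

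\section{Main Results II. Limited Liability}\label{ll}

From now on, transfers lie in $I$. Let $\Gamma(F)$ be the infimum of $\int\psi(t)\,dP$ over the contracts that implement $F$, with $\inf\emptyset=\infty$.

\subsection{Arbitrary Costs and Risk Attitudes}

A \emph{strategy} is a distribution over posteriors together with a possibly random rule for either exiting or sending a report in $\supp F$. A \emph{deviation} $d$ is a lottery over strategies with finite expected cost $C_d$. Let $q_d$ be its probability of exit. Let $Q_d$ be the measure, of total mass $1-q_d$, that it induces on reports and signals. Two statistics of $d$ matter:
\[g_d=C(F)-C_d+v_0q_d,\qquad L_d=\frac{dQ_d^{\mathrm{ac}}}{dP},\]
where $Q_d^{\mathrm{ac}}$ is the part of $Q_d$ that is absolutely continuous with respect to $P$. The first is the agent's gain before transfers. The second is a likelihood ratio. Let $\psi^*(s)=\sup_{\tau\in I}\{s\tau-\psi(\tau)\}\ge0$.

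\begin{theorem}\label{dual}
For every $C$, $E$, $v$, $v_0$ and $F$ with $C(F)<\infty$,
\begin{equation}\label{dualf}
\Gamma(F)=\sup_{\lambda\ge0,\ d}\Big\{\lambda g_d-\int\psi^*\big(\lambda(1-L_d)\big)\,dP\Big\}.
\end{equation}
If this number is finite, a cheapest implementing contract exists. For a risk-neutral agent,
\[\Gamma(F)=\sup_{d:\ g_d>0}\ \frac{g_d}{\esssup_P\,(1-L_d)},\]
where $\sup\emptyset=0$ and division by zero gives $\infty$.
\end{theorem}

For a risk-neutral agent, the price is therefore the largest ratio of temptation to detectability. The target may have infinite support and may put weight on the boundary. Adding a constant to all transfers preserves implementation when the agent is risk neutral. Hence the theorem also decides exact implementability in the finite cases that Theorem \ref{main}(ii) leaves out.

\subsection{Posterior-Separable Costs}

Under limited liability, \citet{wz} solve for the optimal contract when $v_0$ is small and describe its possible forms when there are two states. The next result gives one formula for every $v_0$ and every number of states.

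\begin{proposition}\label{ps}
Let the agent be risk neutral, the state contractible, $C$ smooth posterior separable and $F$ interior. Put $\ell_\theta=-\min_{x\in\supp F}\nabla c(x)_\theta$. Then
\[\Gamma(F)=C(F)+\max_{0\le z\le\mu}\big\{v_0\,\one\cdot z-c(z)+\ell\cdot(\mu-z)\big\}.\]
An optimal contract is $t(x)=\nabla c(x)+\ell+k$ on $\supp F$, where $k\ge0$ is a multiplier on the constraint $z\le\mu$. Implementation is efficient if and only if $v_0\one\ge\nabla c(\mu)+\ell$.

If $c(x)=\kappa\sum_\theta x_\theta\log(x_\theta/\mu_\theta)$, an optimal contract is
\[t(x,\theta)=v_0+\kappa\log\frac{x_\theta}{\hat x_\theta},\qquad \hat x_\theta=\min\Big\{\rho\mu_\theta,\ e^{v_0/\kappa}\min_{x\in\supp F}x_\theta\Big\},\]
where $\rho\in[1,\infty]$ is the largest number with $\sum_\theta\hat x_\theta\le1$. The agent's rent is $\kappa\sum_\theta\mu_\theta\log(\mu_\theta/\hat x_\theta)$.
\end{proposition}

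With entropy costs, the principal thus uses a logarithmic scoring rule. Limited liability forces her to score the agent against the benchmark $\hat x$ in place of the prior.

\subsection{Comparing Contractible Signals}

Fix $\mu$, $v_0$ and $v$. Say that $E$ is \emph{cheaper} than $E'$ if $\Gamma_E(F)\le\Gamma_{E'}(F)$ for every cost $C$ and every $F$ with $C(F)<\infty$. Let
\[\Cone(E)=\{E\tau:\tau\ge0\},\qquad \Zon(E)=\{E\tau:0\le\tau\le\one\}.\]

\begin{theorem}\label{order}
Fix any prior and any $v_0>0$.
\begin{enumerate}
\item $E$ is cheaper than $E'$ for a risk-neutral agent if and only if $\Cone(E')\subseteq\Cone(E)$.
\item $E$ is cheaper than $E'$ for every $v$ if and only if $\Zon(E')\subseteq\Zon(E)$.
\end{enumerate}
Both statements remain true if only quadratic costs and binary $F$ are considered.
\end{theorem}

\citet{xia1} finds that cone inclusion is sufficient but not necessary in his setting, which corresponds to $v_0=0$. There the principal is free to add state-contingent bonuses, which do not affect learning. Once the agent can quit for a positive payoff, an efficient contract has no such freedom, and cone inclusion becomes necessary.

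Cone inclusion, like the Blackwell order, is certified by a matrix: $E'=EK$ with $K\ge0$. One might hope for a similar certificate at $v_0=0$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is none that can be checked in polynomial time.

\begin{theorem}\label{hard}
Let $v_0=0$ and let the agent be risk neutral. Deciding whether $E$ is cheaper than $E'$, for rational data, is coNP-hard. This is so whether the prior is given or the comparison must hold at all priors. It remains so if costs are restricted to be smooth, strictly convex and posterior separable, and targets to be interior with finite support.
\end{theorem}

\section{Discussion}\label{discussion}

\paragraph{Exact attainment.} One would like Theorem \ref{main}(i) to hold with zero regret. That statement is false. In each of the following examples the state is contractible and $D(F)=C(F)<\infty$, yet $F$ is not implementable.

First take two states and $\mu=1/2$. Let $C=\int c\,dG$, with $c(x)=r-\sqrt{r^2-(x-1/2)^2}$ for $|x-1/2|\le r$ and $c=\infty$ elsewhere. Let $F$ have support $\{1/2-r,1/2+r\}$. Moving both posteriors inward by $\varepsilon$ saves an amount of order $\sqrt\varepsilon$ and loses at most a constant times $\varepsilon$. With $r=1/2$, this shows that $F$ must be assumed interior. With $r<1/2$, it shows that $C$ must be assumed finite on interior distributions.

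Next take $\Theta=[0,1]$ with a uniform prior. Let $c(x)=\|dx/d\mu\|_\infty-1$, with $c(x)=\infty$ if $x$ has no density. Let $F$ put equal weight on the densities $1/2+\theta$ and $3/2-\theta$, so that $C(F)=1/2$. On any Borel subset of $[a,1-a]$ with $a>0$, the agent can shift a little probability from either report to the other at no cost. An implementing contract must therefore pay the two reports equally in almost every state. But then he prefers not to learn.

\paragraph{The choice of target.} We have priced each $F$ separately, using deterministic contracts and no exit on path. In the setting of Theorem \ref{main}, the principal then chooses $F$ as if she faced the information cost $D$ herself. We do not characterize that choice.

\begin{thebibliography}{99}\small
\bibitem[Bloedel and Segal(2023)]{bs} Bloedel, A.~W. and I. Segal (2023). The costly wisdom of inattentive crowds. Working paper.
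\bibitem[Bloedel and Zhong(2025)]{bz} Bloedel, A.~W. and W. Zhong (2025). The cost of optimally acquired information. arXiv:2511.05466.
\bibitem[Caplin et al.(2022)]{cdl} Caplin, A., M. Dean and J. Leahy (2022). Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy} 130.
\bibitem[Chen(2025)]{chen} Chen, K. (2025). Experiments in the linear convex order. Working paper.
\bibitem[Clark and Reggiani(2021)]{cr} Clark, A. and G. Reggiani (2021). Contracts for acquiring information. arXiv:2103.03911.
\bibitem[de Oliveira et al.(2017)]{ddmo} de Oliveira, H., T. Denti, M. Mihm and K. Ozbek (2017). Rationally inattentive preferences and hidden information costs. \emph{Theoretical Economics} 12.
\bibitem[Fan(1953)]{fan} Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39.
\bibitem[Grossman and Hart(1983)]{gh} Grossman, S. and O. Hart (1983). An analysis of the principal-agent problem. \emph{Econometrica} 51.
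\bibitem[Hermalin and Katz(1991)]{hk} Hermalin, B. and M. Katz (1991). Moral hazard and verifiability: The effects of renegotiation in agency. \emph{Econometrica} 59.
\bibitem[Lipnowski and Ravid(2022)]{lr} Lipnowski, E. and D. Ravid (2022). Predicting choice from information costs. arXiv:2205.10434.
\bibitem[M\"uller-Itten et al.(2023)]{mas} M\"uller-Itten, M., R. Armenter and Z. Stangebye (2023). Rational inattention via ignorance equivalence. Philadelphia Fed Working Paper 21-29, revised.
\bibitem[Papireddygari and Waggoner(2022)]{pw} Papireddygari, M. and B. Waggoner (2022). Contracts with information acquisition, via scoring rules. arXiv:2204.01773.
\bibitem[Pomatto et al.(2023)]{pst} Pomatto, L., P. Strack and O. Tamuz (2023). The cost of information: The case of constant marginal costs. \emph{American Economic Review} 113.
\bibitem[Sharma et al.(2025)]{stv} Sharma, S., E. Tsakas and M. Voorneveld (2025). Procuring unverifiable information. \emph{Mathematics of Operations Research}, doi:10.1287/moor.2022.0085.
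\bibitem[Whitmeyer and Zhang(2022)]{wz} Whitmeyer, M. and K. Zhang (2022). Buying opinions. arXiv:2202.05249.
\bibitem[Xia(2025a)]{xia1} Xia, Z. (2025a). Expert incentives under partially contractible states. arXiv:2508.10170.
\bibitem[Xia(2025b)]{xia2} Xia, Z. (2025b). Comparisons of experiments in moral hazard problems. arXiv:2507.12476.
\bibitem[Yannakakis(1978)]{yan} Yannakakis, M. (1978). Node- and edge-deletion NP-complete problems. \emph{Proceedings of the 10th ACM Symposium on Theory of Computing}.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{proofs}

We use the following form of the minimax theorem of \citet{fan}. We include the proof because infinite values are allowed.

\begin{lemma}\label{mm}
Let $X$ be a compact convex set and $Z$ a convex set. Let $f(x,z)=a(x)+b(x,z)$, where $a\colon X\to[0,\infty]$ is convex, lower semicontinuous and somewhere finite. Let $b$ be finite, continuous and affine in $x$, and concave in $z$. Then $\min_x\sup_z f=\sup_z\min_x f$.
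\end{lemma}
\begin{proof}
Let $r<\min_x\sup_zf$. The compact sets $\{x:f(x,z)\le r\}$ have empty intersection, so this is already true for finitely many $z_1,\dots,z_k$. Consider the vectors $u\in\R^k$ that dominate $(f(x,z_i))_i$ for some $x$ with $a(x)<\infty$. They form a nonempty convex set that misses $\{u:u_i<r\text{ for all }i\}$. Separation gives a probability vector $\alpha$ with $\sum_i\alpha_if(x,z_i)\ge r$ for all such $x$. Hence $f(x,\sum_i\alpha_iz_i)\ge r$ for every $x$. The reverse inequality is trivial.
\end{proof}

\subsection{Lemma \ref{rep} Proof}
\begin{proof}
Apply Lemma \ref{mm} on $\Delta(\mathcal F(\mu))\times\A$ to
\[f(\Lambda,\varphi)=\int C\,d\Lambda+\int\varphi\,dG-\iint\varphi\,dG'\,d\Lambda(G').\]
Since $\A$ is a cone, $\sup_\varphi f$ equals $\int C\,d\Lambda$ if $\int G'd\Lambda\succeq G$, and equals $\infty$ otherwise. Also $\min_\Lambda f=\int\varphi\,dG-U(\varphi)$. This proves the formula.

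The space $\Delta(\Theta)$ is compact metric and $\A$ is closed under finite maxima. So a pointwise supremum $\varphi$ of members of $\A$ is an increasing limit of some $\varphi_j\in\A$. Then $U(\varphi)\ge U(\varphi_j)\ge\int\varphi_j\,dG-\hC(G)$, and monotone convergence gives the last claim.
\end{proof}

\subsection{Lemma \ref{foc} Proof}
\begin{proof}
The concave envelope of $\varphi_t-c$ equals $U(\varphi_t)$ at the interior point $\mu$. A supporting hyperplane there gives $h$ with $\varphi_t(x)-c(x)\le h\cdot x$ for all $x$ and $h\cdot\mu=U(\varphi_t)$. This implies \eqref{IR}. If $R(t)=0$, then for $F$-almost every $x$ the linear function $x'\mapsto(Et(x)-h)\cdot x'$ lies below $c$ and touches it at $x$. Hence $Et(x)-h=\nabla c(x)$. If $h\cdot\mu=v_0$, the same tangency argument applies to $v_0\one-h$ at $\mu$.

Under the hypotheses of the converse, $\varphi_t(x)\le c(x)+h\cdot x$ for all $x$. So $U(\varphi_t)\le h\cdot\mu=\int t\,dP-C(F)$.
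\end{proof}

\subsection{Theorem \ref{main} Proof}
\begin{proof}
Write $D=D(F)$.

\emph{Step 1: the lower bound.} Let $T=\int t\,dP$. We have $\varphi_t\ge v_0$ and $\varphi_t(x)\ge t(x)\cdot\pi(x)$. By Lemma \ref{rep},
\[T-C(F)+R(t)=U(\varphi_t)\ge(1-\varepsilon)T+\varepsilon v_0-\hC(F^\varepsilon).\]
That is,
\begin{equation}\label{lb}
T\ge v_0+\frac{C(F)-\hC(F^\varepsilon)-R(t)}{\varepsilon}\qquad\text{for all }\varepsilon\in(0,1].
\end{equation}
So the limit in (i) is at least $v_0+D$, and every implementing contract pays at least $v_0+D$.

\emph{Step 2: from menus to contracts.} Call $\varphi=\varphi_A$ \emph{normalized} if $0\in A$ and $\varphi(\mu)=0$. Then $\varphi\ge0$. Any menu can be normalized by subtracting an element that is optimal at $\mu$. This does not change $\int\varphi\,dG-U(\varphi)$ for any $G\in\mathcal F(\mu)$. For normalized $\varphi$, put
\[s(\varphi)=\int\varphi\,dF,\qquad r(\varphi)=U(\varphi)-s(\varphi)+C(F)\ge0 .\]
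Let $t(x)$ be $v_0\one$ plus a Borel selection of an element of $A$ that is optimal at $x$. Then $\varphi_t\le v_0+\varphi$. So this contract pays $v_0+s(\varphi)$ and has regret at most $r(\varphi)$.

\emph{Step 3: the upper bound.} Suppose $D<\infty$ and fix $\varepsilon\in(0,1]$. By Lemma \ref{rep}, there is a normalized $\varphi$ with $\int\varphi\,dF^\varepsilon-U(\varphi)\ge\hC(F^\varepsilon)-\varepsilon^2$. Now $\int\varphi\,dF^\varepsilon=(1-\varepsilon)s(\varphi)$, and $\hC(F^\varepsilon)\ge C(F)-\varepsilon D$ by \eqref{D}. Therefore
\[0\le r(\varphi)\le\varepsilon\big(D+\varepsilon-s(\varphi)\big).\]
Since $s(\varphi)\ge0$, we get
\begin{equation}\label{ub}
s(\varphi)\le D+\varepsilon,\qquad r(\varphi)\le\varepsilon(D+\varepsilon).
\end{equation}
Letting $\varepsilon\downarrow0$ proves (i).

\emph{Step 4: a uniform bound.} From here on, assume the hypotheses of (ii). Choose $a\in(0,1/2)$ with $x\ge2a\mu$ for all $x\in\supp F$. Let $e_\theta$ be the belief that is certain of $\theta$. Let $z^\theta=a\mu+(1-a)e_\theta$, and let $G_a$ put probability $\mu_\theta$ on $z^\theta$. Then $G_a\in\mathcal F(\mu)$ is interior, so $C(G_a)<\infty$. With $\beta=(1-2a)/(1-a)<1$, each $x\in\supp F$ is the convex combination
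\[x=(1-\beta)\mu+\beta\sum_\theta\frac{x_\theta-2a\mu_\theta}{1-2a}\,z^\theta .\]
Hence $s(\varphi)\le\beta\int\varphi\,dG_a$ for normalized $\varphi$. If also $r(\varphi)\le1$, then $\int\varphi\,dG_a-C(G_a)\le U(\varphi)\le s(\varphi)+1$. With $B=(C(G_a)+1)/(1-\beta)$, these inequalities give
\begin{equation}\label{B}
s(\varphi)\le B,\qquad \varphi(z^\theta)\le B/\mu_\theta\ \text{ for all }\theta .
\end{equation}

\emph{Step 5: finiteness of $D$.} If $\hC(F)<C(F)$, then $D=\infty$, and $F$ is not implementable by Step 1. If $\hC(F)=C(F)$, Lemma \ref{rep} gives normalized $\varphi_j$ with $r(\varphi_j)\to0$. By \eqref{B}, the associated contracts eventually pay at most $v_0+B$. Passing to the limit in \eqref{lb} for each $\varepsilon$ gives $D\le B$.

\emph{Step 6: attainment.} Let $D<\infty$. By \eqref{ub}, there are normalized $\varphi_j=\varphi_{A_j}$ with $1\ge r(\varphi_j)\to0$ and $\limsup s(\varphi_j)\le D$. Delete from $A_j$ every nonzero element that is not optimal at any point of $\supp F$. This preserves $s$ and cannot raise $r$.

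For each remaining $\tau$, the linear function $x\mapsto(E\tau)\cdot x$ is at most $B/\mu_\theta$ at $z^\theta$. It is nonnegative at some $x\in\supp F$. This $x$ is a convex combination of the $z^\theta$ with weights $(x_\theta-a\mu_\theta)/(1-a)\ge a\mu_\theta$. So the values $(E\tau)\cdot z^\theta$ are also bounded below, uniformly in $j$ and $\tau$. The $z^\theta$ form a basis, so the vectors $E\tau$ are uniformly bounded.

Replace each $\tau$ by the least-norm vector with the same image under $E$. The menus now lie in one ball. A subsequence converges in the Hausdorff metric to a compact set $A\ni0$, and along it $\varphi_j\to\varphi_A$ uniformly. Thus $\varphi_A(\mu)=0$, $r(\varphi_A)=0$ and $s(\varphi_A)\le D$. Step 2 applies to the compact set $A$, selecting the lexicographically largest maximizer. It gives a contract that implements $F$ and pays at most $v_0+D$. By Step 1, this contract is optimal.
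\end{proof}

\subsection{Corollary \ref{fb} Proof}
\begin{proof}
By Theorem \ref{main}(ii), (a) holds if and only if $D(F)=C(F)$. This says that $\hC(F^\varepsilon)\ge(1-\varepsilon)C(F)$ for all $\varepsilon$. The reverse inequality always holds, so (a) and (b) are equivalent.

Suppose $t$ implements $F$ efficiently, and put $c=\varphi_t-v_0\ge0$. Then $U(c)=0$, so $\int c\,dG\le C(G)$ for all $G$. Taking $G=\delta_\mu$ gives $c(\mu)=0$. Also $\int c\,dF\ge\int t\,dP-v_0=C(F)$. This is (c). Conversely, (c) gives $U(c)=0$, and Lemma \ref{rep} gives $\hC(F^\varepsilon)\ge\int c\,dF^\varepsilon=(1-\varepsilon)C(F)$. The final claims follow because $\hC=C$ in that case.
\end{proof}

\subsection{Theorem \ref{dual} Proof}
\begin{proof}
Write $J(t)=\int\psi(t)\,dP$, and let $\Gamma^*$ be the right side of \eqref{dualf}. If $t\ge0$ implements $F$, then for every $d$,
\[g_d\le\int t\,dP-\int t\,dQ_d\le\int(1-L_d)\,t\,dP.\]
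Multiply by $\lambda$ and use $s\tau\le\psi(\tau)+\psi^*(s)$. This gives $J(t)\ge\Gamma^*$. Now suppose $\Gamma^*<\infty$. We construct an implementing contract with $J\le\Gamma^*$.

\emph{Step 1: approximate solutions.} Identify a strategy with a joint law on $\Delta(\Theta)\times(\supp F\sqcup\{\text{exit}\})$ whose first marginal has mean $\mu$. These laws form a compact set, and so do the lotteries over them. The map $d\mapsto C_d$ is affine and lower semicontinuous, and $q_d$ and $Q_d$ are affine and continuous. Let $Z$ be the set of continuous maps $\supp F\to I^Y$, extended by zero to other reports. For $t\in Z$,
\[R(t)=\max_d\Big\{\int t\,dQ_d-\int t\,dP+g_d\Big\}.\]
Fix $\lambda>0$. Since $J$ is convex, Lemma \ref{mm}, applied with signs reversed, gives
\begin{equation}\label{pen}
\inf_{t\in Z}\{J(t)+\lambda R(t)\}=\max_d\ \inf_{t\in Z}\Big\{\lambda g_d+J(t)-\lambda\int t\,dP+\lambda\int t\,dQ_d\Big\}.
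\end{equation}

Fix $d$ and $b\in I$. Take a Borel function $t^b$ that is zero on a $P$-null set carrying the singular part of $Q_d$, and that elsewhere maximizes $\lambda(1-L_d)\tau-\psi(\tau)$ over $\tau\in[0,b]$. Continuous functions with values in $[0,b]$ approximate $t^b$ in $L^1(P+Q_d)$, and $\psi$ is Lipschitz on $[0,b]$. Let $b\uparrow\sup I$. By monotone convergence, the inner infimum in \eqref{pen} is at most $\lambda g_d-\int\psi^*(\lambda(1-L_d))\,dP\le\Gamma^*$. Hence for each integer $j\ge1$ there is $t_j\in Z$ with
\[J(t_j)+jR(t_j)\le\Gamma^*+1/j .\]
Both terms on the left are nonnegative. So $R(t_j)\to0$ and $\limsup J(t_j)\le\Gamma^*$.

\emph{Step 2: the limit.} The agent can learn nothing and send any report $m$. With Jensen's inequality, this gives
\[t_j(m)\cdot\pi(\mu)\le\int t_j\,dP+R(t_j)\le v(\Gamma^*+1)+R(t_j).\]
Since $t_j\ge0$ and $\pi(\mu)$ is strictly positive, the $t_j$ are uniformly bounded. The $\varphi_{t_j}$ are then uniformly bounded and uniformly Lipschitz. Along a subsequence, $t_j\to t$ weakly in $L^2(F;\R^Y)$ and $\varphi_{t_j}\to\varphi$ uniformly. In particular, $\int t_j\,dP\to\int t\,dP$.

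Extend $\psi$ by $+\infty$ outside $I$. Then $J$ is convex and, by Fatou's lemma, norm lower semicontinuous. So it is weakly lower semicontinuous, and $J(t)\le\Gamma^*$.

For each $x'$, the inequalities $0\le t_j(m)$ and $t_j(m)\cdot\pi(x')\le\varphi_{t_j}(x')$ pass to the weak limit for $F$-almost every $m$. Use a countable dense set of $x'$, and reset $t$ to zero on the exceptional $F$-null set, off $\supp F$, and on the $P$-null set where $t\notin I$. Then $t$ is a contract with $\varphi_t\le\varphi$. Therefore
\[U(\varphi_t)\le\lim_jU(\varphi_{t_j})=\int t\,dP-C(F),\]
and $t$ implements $F$.

Under risk neutrality, $\psi^*(s)$ is $0$ for $s\le1$ and $\infty$ for $s>1$. So \eqref{dualf} is the supremum of $\lambda g_d$ subject to $\lambda\esssup_P(1-L_d)\le1$. The essential supremum is nonnegative because $\int L_d\,dP\le1$. This gives the second formula.
\end{proof}

\subsection{Proposition \ref{ps} Proof}
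\begin{proof}
The gradient $\nabla c$ is continuous on the interior, so limited liability amounts to $h\ge\ell$ in Lemma \ref{foc}. Thus $\Gamma(F)-C(F)$ is the least value of $h\cdot\mu$ subject to $h\ge\ell$ and \eqref{IR}. Let $g(z)$ be the maximand in the statement and $g^*$ its maximum. For feasible $h$ and $0\le z\le\mu$,
\[h\cdot\mu=h\cdot z+h\cdot(\mu-z)\ge g(z).\]
The function $g$ is concave and $\mu$ is strictly positive. So there is a multiplier $k\ge0$ with $g(z)+k\cdot(\mu-z)\le g^*$ for all $z\ge0$. With $h=\ell+k$, this reads
\[\big[v_0\,\one\cdot z-c(z)-h\cdot z\big]+h\cdot\mu\le g^*\qquad\text{for all }z\ge0 .\]
The bracket is homogeneous of degree one, so it is nonpositive, which is \eqref{IR}. Taking $z=0$ gives $h\cdot\mu\le g^*$. Hence $h$ is optimal. By Lemma \ref{foc}, efficiency requires $h=v_0\one-\nabla c(\mu)$. This $h$ satisfies \eqref{IR}, so it is feasible exactly when it is at least $\ell$.

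For entropy, $\nabla c(x)_\theta=\kappa\log(x_\theta/\mu_\theta)$, and $\min_x\{c(x)+h\cdot x\}=-\kappa\log\sum_\theta\mu_\theta e^{-h_\theta/\kappa}$. Substitute $\hat x_\theta=\mu_\theta e^{(v_0-h_\theta)/\kappa}$. The problem becomes that of maximizing $\sum_\theta\mu_\theta\log\hat x_\theta$ subject to $\sum_\theta\hat x_\theta\le1$ and $\hat x_\theta\le e^{v_0/\kappa}\min_{\supp F}x_\theta$. The stated $\hat x$ satisfies the Kuhn--Tucker conditions, with multiplier $1/\rho$ on the first constraint.
\end{proof}

\subsection{Theorem \ref{order} Proof}
\begin{proof}
\emph{Sufficiency.} In (i), write $E'=EK$ with $K\ge0$ and replace a contract $t'$ by $Kt'$. In (ii), for each set $B$ of realizations of $E'$ choose $\tau_B\in[0,1]^Y$ with $E\tau_B=E'\one_B$, taking $\tau_\emptyset=0$. Replace each transfer vector $\tau'$ by $\tau=\int_0^\infty\tau_{\{\tau'>s\}}\,ds$. Then $E\tau=E'\tau'$ and $0\le\tau\le\max\tau'$. Because $\psi'$ is increasing and $0\le\tau_B\le\one$,
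\[\psi(\tau)\le\int_0^{\max\tau'}\psi'(s)\,\tau_{\{\tau'>s\}}\,ds\]
in each coordinate. Hence $E\psi(\tau)\le E'\psi(\tau')$. In both cases incentives are unchanged and the expected payment does not rise.

\emph{Necessity.} Let $u=E'\tau'$ lie outside $\Cone(E)$ with $\tau'\ge0$ in case (i), or outside $\Zon(E)$ with $0\le\tau'\le\one$ in case (ii). Then $u$ is not constant. Put $\zeta=\tau'/(\mu\cdot u)-\one$, $\xi=E'\zeta$ and $\sigma^2=\sum_\theta\mu_\theta\xi_\theta^2$. Note that $\mu\cdot\xi=0$ and $\xi\ge-\one$. For small $a,b>0$, let $F$ be the binary distribution on the interior beliefs
\[x^1_\theta=\mu_\theta(1+a\xi_\theta),\qquad x^2_\theta=\mu_\theta(1-b\xi_\theta).\]
Let $c(x)=\frac\kappa2\sum_\theta(x_\theta-\mu_\theta)^2/\mu_\theta$, with $\kappa=v_0/(a+a^2\sigma^2/2)$. Direct computation gives $\nabla c(\mu)=0$ and
\[v_0\one+\nabla c(x^1)=\bar\tau u,\qquad v_0\one+\nabla c(x^2)=E'\big[(v_0-\kappa b^2\sigma^2/2)\one-\kappa b\zeta\big],\]
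where $\bar\tau=v_0/[(1+a\sigma^2/2)\,\mu\cdot u]$.

In case (i), let $\psi$ be the identity. In case (ii) we have $\mu\cdot u<1$, so we may fix $a$ with $\bar\tau>v_0$. In that case let $\psi(\tau)=\tau+(\max\{\tau-\bar\tau,0\})^2$. Now take $b$ so small that the vector in brackets is nonnegative and, in case (ii), at most $\bar\tau\one$. Under $E'$, pay $\bar\tau\tau'$ after $x^1$ and the vector in brackets after $x^2$. By Lemma \ref{foc} with $h=v_0\one$, this implements $F$ at cost $v_0+C(F)$.

Suppose $E$ does as well. By Theorem \ref{dual}, some implementing contract $t$ has
\[v_0+C(F)\ge\int\psi(t)\,dP\ge\int t\,dP\ge v_0+C(F).\]
Equality holds throughout, so Lemma \ref{foc} gives $Et(x^1)=\bar\tau u$. Thus $u\in\Cone(E)$. In case (ii), equality also forces $t(x^1)\le\bar\tau\one$, since $\pi(x^1)$ is strictly positive. Thus $u\in\Zon(E)$. Either conclusion is a contradiction.
\end{proof}

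\subsection{Theorem \ref{hard} Proof}
\begin{proof}
It is NP-complete to decide whether a cubic graph has a cut with at least $k$ edges \citep{yan}. Take such a graph, with vertex set $V$, $N=|V|\ge4$ and $1\le k\le3N/2$. We construct $(E,E',\mu)$ in polynomial time. If there is no such cut, $E$ will be cheaper than $E'$ at every prior. If there is one, $E$ will fail to be cheaper at $\mu$, for a cost and target in the restricted class.

\emph{Step 1: the signals.} Let $Y$ consist of the vertices and the edges. Define a $Y\times V$ matrix $W$ by
\[(W\tau)_i=-\tau_i+2\sum_{l\ne i}\tau_l,\qquad (W\tau)_{\{i,j\}}=\tau_i+\tau_j+2\sum_{l\ne i,j}\tau_l .\]
Its row sums $s=W\one$ are positive. Put
\[\gamma=\frac1{10N},\qquad \alpha=\frac32-\frac{\gamma(k-1/2)}{2N},\qquad \omega=\alpha(2N-3)+3N-3,\qquad \gamma'=\frac{\omega\gamma}{3(1+\gamma/N)} .\]
Then $1<\alpha<3/2$, $2<\omega<6N$ and $\gamma'\le1/5$. Let $p\in\R^Y$ equal $\alpha$ on vertices and $1$ on edges. Since the graph is cubic, $pW=\omega\one$. There is one state $\theta$ for each of the following strictly positive vectors $q^\theta\in\R^Y$:
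\[q^i=p+\gamma'(\one_V/N-e_i)\quad(i\in V),\qquad q^{y,\pm}=p\pm(\gamma/8)\,e_y\quad(y\in Y).\]
The realizations of $E$ are the elements of $Y$, and those of $E'$ are the vertices. Set
\[E(y|\theta)=\frac{q^\theta_ys_y}{q^\theta\cdot s},\qquad E'(l|\theta)=\frac{(q^\theta W)_l}{q^\theta\cdot s},\qquad \mu_\theta\propto q^\theta\cdot s .\]
Division by $s$ below is coordinatewise. We use three facts.
\begin{enumerate}[label={(\alph*)}]
\item $E'\tau=E(W\tau/s)$ for all $\tau$. Also $E$ has full column rank, because the differences $q^{y,+}-q^{y,-}$ span $\R^Y$.
\item $q^iW=(\omega-3\gamma'/N)\one+3\gamma'e_i$ is proportional to $\one+\gamma e_i$. The entries of $q^{y,\pm}W$ exceed $1$ and differ by at most $3\gamma/8$. So at every belief, the distribution $\xi$ of the signal $E'$ is positive and satisfies $\xi_l\le(1+\gamma)\xi_j$ for all $j,l$.
\item The $q^\theta$ average to $p$, so $(\mu E)_y$ is proportional to $p_ys_y$.
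\end{enumerate}

For $\lambda\in[1,1+\gamma]^V$, define $\beta(\lambda)\in\R^Y$ by $\beta_i=-\lambda_i$ and $\beta_{\{i,j\}}=\min\{\lambda_i,\lambda_j\}$. A vertex set $S$ contains $(3|S|-\cut(S))/2$ edges, where $\cut(S)$ counts the edges leaving $S$. Hence
\begin{equation}\label{cut}
p\cdot\beta(\one+\gamma\one_S)=\frac\gamma2\Big[\Big(k-\frac12\Big)\Big(1+\frac{\gamma|S|}N\Big)-\cut(S)\Big].
\end{equation}

\emph{Step 2: every cut has fewer than $k$ edges.} The function $p\cdot\beta(\lambda)$ is concave on the cube, and by \eqref{cut} it is at least $\gamma/4$ at each corner. Each $q^\theta\cdot\beta(\lambda)$ differs from it by at most $\max\{\gamma'\gamma,\gamma(1+\gamma)/8\}\le\gamma/4$. So $q^\theta\cdot\beta(\lambda)\ge0$ for all $\theta$ and $\lambda$.

Take any prior and any cost, and let $t'$ implement $F$ under $E'$. For $F$-almost every $x$, the report $x$ is optimal at belief $x$. Let $\mathcal T$ be the set of transfer vectors of those reports, and pay all other reports with a fixed element of $\mathcal T$. The contract still implements $F$. Put $b_y=\inf_{\tau\in\mathcal T}(W\tau)_y$. We claim that $q^\theta\cdot b\ge0$ for all $\theta$.

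Let $\lambda_i=-b_i$, and note that $\lambda_i\le\sup_{\tau\in\mathcal T}\tau_i$. If all $\lambda_i\le0$, then $b\ge0$ and the claim holds. Otherwise we may rescale $\mathcal T$, for the purpose of proving the claim, so that $\max_i\lambda_i=1+\gamma$. Each $\tau\in\mathcal T$ is optimal in $\mathcal T$ at some $\xi$ as in (b). Since transfers are nonnegative, $\xi\cdot\tau\ge\xi_l\lambda_l$ for every $l$. Take an edge $\{i,j\}$, labeled so that $\xi_i\ge\xi_j$. By (b), $\xi\cdot\tau\le\xi_i(W\tau)_{\{i,j\}}$. Choosing $l=i$ gives $(W\tau)_{\{i,j\}}\ge\lambda_i$. Choosing $l$ with $\lambda_l=1+\gamma$ gives $(W\tau)_{\{i,j\}}\ge1$. Therefore $b\ge\beta(\tilde\lambda)$, where $\tilde\lambda_l=\max\{\lambda_l,1\}$. The claim follows.

Under $E$, offer $t=(Wt'-b)/s\ge0$. By (a), in state $\theta$ this lowers the expected transfer of every report by the same amount, $q^\theta\cdot b/(q^\theta\cdot s)\ge0$. Exit is never a strict improvement, because $v_0=0$. So $t$ implements $F$ and costs no more than $t'$.

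\emph{Step 3: some cut has at least $k$ edges.} Since $k\gamma<1/2$, expression \eqref{cut} is negative for that cut. By continuity, there is $\lambda\in[1,1+\gamma)^V$ with $p\cdot\beta(\lambda)<0$. Put $\tau^i=\lambda_ie_i$ and $u^i=E'\tau^i$. The coordinatewise minimum of the vectors $W\tau^i$ is $\beta(\lambda)$.

By (b), $u^i$ is strictly the best of $u^1,\dots,u^N$ in state $i$. So we can choose small, strictly positive $z^i\in\R^\Theta$ with $\sum_iz^i\le\mu$ and $u^i\cdot z^i>u^j\cdot z^i$ for $j\ne i$. Add the remainder $\mu-\sum_iz^i$ to one $z^i$ whose $u^i$ is optimal against that remainder. The strict inequalities persist. Let $F$ put probability $\one\cdot z^i$ on the interior belief $x^i=z^i/(\one\cdot z^i)$.

For small $\nu>0$, the strongly convex function $\max_i\{u^i\cdot x+\nu\|x-x^i\|^2\}$ equals its $i$th term near $x^i$. Convolve it with a smooth symmetric kernel of small support. Near every $x^i$, this adds the same constant, which we subtract. The result is a smooth, strictly convex function $c_1$ that equals the $i$th term near $x^i$. Restrict $c_1$ to the simplex and extend it by homogeneity, so that $\nabla c_1(x^i)=u^i$. Let $h=\nabla c_1(\mu)$, $c(x)=c_1(x)-h\cdot x$ and $C(G)=\int c\,dG$.

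Constraint \eqref{IR} holds because $c_1(x)\ge u^1\cdot x\ge0$. By Lemma \ref{foc}, the contract $t'(x^i)=\tau^i$ implements $F$ under $E'$. Now let $t$ implement $F$ under $E$. By Lemma \ref{foc} and (a), $t(x^i)=W\tau^i/s+w$ for some $w$ that does not depend on $i$. Limited liability forces $w\ge-\beta(\lambda)/s$. So $t$ costs more than $t'$ by
\[(\mu E)\cdot w\ \ge\ -(\mu E)\cdot\big(\beta(\lambda)/s\big).\]
By (c), the right side is a positive multiple of $-p\cdot\beta(\lambda)>0$. Hence $\Gamma_E(F)>\Gamma_{E'}(F)$.
\end{proof}

\end{document}
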